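\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\geom}{\mathsf{G}}
\newcommand{\diff}{\mathsf{D}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Geometric diffraction on Euclidean cones]{Geometric diffraction on
Euclidean cones:\\ moving the conical point at any angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Ford--Hassell--Hillairet representation of the
half-wave kernel on a Euclidean cone near a geometrically diffractive ray.
When Sommerfeld's integral is differentiated along a simultaneous translation
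of the two points, its pole cancels. A single application of stationary phase
then yields the representation and its leading amplitude together. We also
deduce directly that the wave propagators belong to the Melrose--Uhlmann class.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The subject of this article is the half-wave propagator $e^{-it\sqrt\Delta}$ on
a flat two-dimensional cone, near the points where the direct and diffracted
fronts meet. Ford, Hassell and Hillairet \cite{FHH} proved that its kernel there
is a superposition of diffracted waves issuing from a half-line of displaced
cone points. We derive their theorem from the elementary identity
\begin{equation}\label{eq:trig}
  \cos\theta+\cosh\sigma
  =2\cos\frac{\theta+i\sigma}{2}\,\cos\frac{\theta-i\sigma}{2}.
\end{equation}

\subsection{Background}
Integral formulae for waves and heat on a cone go back to Sommerfeld \cite{Som}
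and Carslaw \cite{Car}. Away from the direct front, the diffracted wave is
described by Keller's geometric theory of diffraction \cite{Kel}; see Cheeger
and Taylor \cite{CT} and Ford and Wunsch \cite{FW} for rigorous treatments. The
microlocal structure at the junction of the fronts was found in \cite{FHH}.

The proof in \cite{FHH} begins with the cone of angle $4\pi$. The kernel is
differentiated with respect to the position of the vertex, which the authors
call the `moving conical point' method. To compute the derivative they determine
the domains of the adjoint and of the Friedrichs extension of the Laplacian,
evaluate a commutator supported at the vertex, and propagate it by Duhamel's
principle. Other angles are then compared with $4\pi$ by means of Friedlander's
construction. The oscillatory integral is recovered from the theory of phase
functions for intersecting Lagrangians, and its amplitude is found by matching
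with a separate derivation of Keller's coefficient.

We take from \cite{FHH} the idea of differentiating along a translation and
integrating back. Yang \cite{Yan} has adapted it to the Aharonov--Bohm
Hamiltonian, and a related way of removing the direct wave underlies the
embedding formulae of diffraction theory \cite{CS}. The possibility of working
from the explicit kernel is also raised, but not pursued, in the introduction of
\cite{FHH}. Our contribution is to compute the derivative directly at a general
cone angle, by one integration by parts. This replaces all the other steps just
listed. The proof of Theorem~\ref{thm:main} quotes only separation of variables,
classical formulae for Bessel functions, subordination, and stationary phase in
one variable.

\subsection{Cones and their wave fronts}
Let $C_\alpha^\circ=(0,\infty)\times(\RR/\alpha\ZZ)$ carry the metric
$dr^2+r^2d\theta^2$, and let $\Delta\ge0$ be the Friedrichs Laplacian. We write
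$U_\alpha(t,q)$ for the kernel of $e^{-it\sqrt\Delta}$ with respect to area,
where $q=(q_1,q_2)$ is a pair of points with polar coordinates $(r_1,\theta_1)$
and $(r_2,\theta_2)$. Choosing real representatives of the angles, put
\[
  \theta=\theta_1-\theta_2,\qquad \ell=r_1+r_2,\qquad
  R_j=\big(r_1^2+r_2^2-2r_1r_2\cos(\theta+j\alpha)\big)^{1/2}\quad(j\in\ZZ).
\]
In $t>0$, the diffractive Lagrangian is $\Lambda^\diff=N^*\{t=\ell\}$. The
geometric Lagrangian $\Lambda^\geom$ consists of the sheets $N^*\{t=R_j\}$ over
$|\theta+j\alpha|\le\pi$. A subscript $+$ denotes the half on which the variable
dual to $t$ is negative. The absolute scattering matrix of the cone is given by
\begin{equation}\label{eq:S}
\begin{aligned}
  S_\alpha(z)&=-\frac1{2\alpha}\,
  \frac{\sin(2\pi^2/\alpha)}
       {\sin\big(\frac\pi\alpha(\pi-z)\big)\sin\big(\frac\pi\alpha(\pi+z)\big)}\\
  &=\frac1{2\alpha}\Big[\cot\frac{\pi(z-\pi)}{\alpha}
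                       -\cot\frac{\pi(z+\pi)}{\alpha}\Big].
\end{aligned}
\end{equation}
This is an even meromorphic function. Its poles are simple and lie in
$Z=\pm\pi+\alpha\ZZ$.

Consider a geometrically diffractive geodesic from $q_2^*$ to $q_1^*$, with
diffraction angle $\epsilon\pi$, $\epsilon=\pm1$, and length $t^*=r_1^*+r_2^*$.
After a rotation, $\theta_1^*=0$ and $\theta_2^*=-\epsilon\pi$. On the patch
\begin{equation}\label{eq:patch}
  |\theta_1|<\pi/2,\qquad |\theta_2+\epsilon\pi|<\pi/2
\end{equation}
we use the Cartesian coordinates $x_1+iy_1=r_1e^{i\theta_1}$ and
$x_2+iy_2=r_2e^{i\theta_2}$, which are those of \cite{FHH}. Let $q(s)$ be the
pair obtained from $q$ by adding $\epsilon s$ to both $y_1$ and $y_2$.

\subsection{Main results}
The following is the main theorem of \cite{FHH}, with the leading amplitude
given for all small $s$ rather than only for $s=0$.

\begin{theorem}\label{thm:main}
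Suppose that $2\pi/\alpha$ is not an integer. Near $(t^*,q^*)$,
\begin{equation}\label{eq:main}
  U_\alpha(t,q)=(2\pi)^{-2}\int_0^\infty\!\!\int_0^\infty
  e^{i\phi_\epsilon(t,q,s,\omega)}\,a(t,q,s,\omega)\,d\omega\,ds,
\end{equation}
with the following phase and amplitude.
\begin{enumerate}
\item The phase is $\phi_\epsilon=\omega\,[\ell(q(s))-t]$, that is,
\[
  \phi_\epsilon=\omega\Big[\sqrt{x_1^2+(y_1+\epsilon s)^2}
                         +\sqrt{x_2^2+(y_2+\epsilon s)^2}-t\Big].
\]
\item The amplitude is smooth in $(t,q,s)$, vanishes for large $s$, and is a
classical symbol of order $1$ in $\omega$, with
$a\sim\sum_{l\ge0}a_{1-l}(q,s)\,\omega^{1-l}$.
\item For small $s\ge0$ we have $a_1(q,s)=a_1(q(s),0)$, and
\[
  a_1(q,0)=-2\pi i\epsilon\,
  \frac{S_\alpha(\theta_1-\theta_2)}{(r_1r_2)^{1/2}}\,
  \big[\sin\theta_1+\sin\theta_2\big].
\]
The singularity of this expression at $\theta_1-\theta_2=\epsilon\pi$ is
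removable.
\end{enumerate}
If $2\pi/\alpha$ is an integer, then near $(t^*,q^*)$ the kernel $U_\alpha$ is,
up to a smooth function, the sum over $\epsilon=\pm1$ of the two integrals
\eqref{eq:main} for the cone of angle $4\pi$.
\end{theorem}

\begin{remark}
The statement in the arXiv version of \cite{FHH} does not single out the angles
$2\pi/N$. They have to be treated separately, because a single integral
\eqref{eq:main} cannot represent the kernel at these angles; see
Section~\ref{sec:exceptional}.
\end{remark}

We also prove the corollary stated in \cite{FHH}.

\begin{theorem}\label{thm:MU}
For $t>0$, the kernel of $e^{-it\sqrt\Delta}$ belongs to the Melrose--Uhlmann
class $I^m(\Lambda^\diff_+,\Lambda^\geom_+)$, and the kernel of
$\sin(t\sqrt\Delta)/\sqrt\Delta$ belongs to
$I^{m-1}(\Lambda^\diff,\Lambda^\geom)$. Here $m=0$ if $t$ is fixed and $m=-1/4$
if $t$ is one of the variables.
\end{theorem}

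When $2\pi/\alpha$ is an integer, two sheets of $\Lambda^\geom$ share a
boundary, and the class is understood locally as the sum of the classes of the
two sheets. The applications made in \cite{FHH} to repeated diffraction and to
the wave trace are not revisited here.

\subsection{Organisation of the paper}
Section~\ref{sec:kernel} is classical: we derive Sommerfeld's formula and apply
stationary phase to integrals of that type. Section~\ref{sec:structure} contains
the cancellation of the pole and the proof of Theorem~\ref{thm:main}.
Theorem~\ref{thm:MU} is deduced in Section~\ref{sec:MU}. Throughout, $\equiv$
denotes equality modulo smooth functions.

\section{The half-wave kernel in terms of the planar kernel}\label{sec:kernel}

We work first with $\Im t<0$. Then $\Delta^Ne^{-it\sqrt\Delta}\Delta^N$ is
bounded and holomorphic in $t$ for every $N$. By interior elliptic regularity,
$U_\alpha$ is therefore \emph{smooth in $q$} and holomorphic in $t$. For real
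$t$ the kernel is the distributional boundary value of this function, by the
spectral theorem.

\subsection{The planar kernel}
On $\RR^2$, the half-wave kernel between points at distance $\rho$ is
\begin{equation}\label{eq:k}
  k(t,\rho)=\frac1{2\pi}\int_0^\infty e^{-it\omega}J_0(\omega\rho)\,\omega\,d\omega
  =\frac{it}{2\pi}\,(\rho^2-t^2)^{-3/2},\qquad \Im t<0,
\end{equation}
with the principal branch. By the first expression, $k$ and its
$\rho$-derivatives have boundary values as distributions in $t$, attained
locally uniformly in $\rho$. By the second, the boundary value is a smooth
function of $(t,\rho^2)$ where $t^2\ne\rho^2$.

Hankel's expansion \cite[\S7.2]{Wat} says that $J_0(x)=2\Re(e^{ix}B(x))$, where
$B$ is a classical symbol as $x\to\infty$ with leading term
$(2\pi x)^{-1/2}e^{-i\pi/4}$. Insert this in \eqref{eq:k}. For $t,\rho>0$, the
low frequencies and the term with phase $-\omega(\rho+t)$ contribute smooth
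functions. Hence
\begin{equation}\label{eq:h}
  k(t,\rho)\equiv\int_0^\infty e^{i\omega(\rho-t)}h(\rho,\omega)\,d\omega,
  \qquad h\sim(2\pi)^{-3/2}e^{-i\pi/4}(\omega/\rho)^{1/2}+\cdots,
\end{equation}
where $h$ is a classical symbol of order $1/2$ vanishing for $\omega\le1$.

\subsection{Sommerfeld's formula}
For $\sigma\in\RR$ set
\[
  D=D(q,\sigma)=\big(r_1^2+r_2^2+2r_1r_2\cosh\sigma\big)^{1/2}.
\]
The next formula is well known. We include the usual derivation, which Zhang
\cite{Zha} gives for the Schr\"odinger kernel.

\begin{proposition}\label{prop:Som}
For $\Im t<0$ and $\theta\notin Z$,
\begin{equation}\label{eq:Som}
  U_\alpha(t,q)=\sum_{|\theta+j\alpha|<\pi}k(t,R_j)
  +\int_\RR k(t,D)\,S_\alpha(\theta+i\sigma)\,d\sigma .
\end{equation}
\end{proposition}

\begin{proof}
Let $\nu$ range over $(2\pi/\alpha)\ZZ$. By separation of variables \cite{CT}
and Weber's integral \cite[\S13.31]{Wat}, the kernel of $e^{-T\Delta}$ is
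\begin{multline*}
  \frac1\alpha\sum_\nu e^{i\nu\theta}\int_0^\infty e^{-T\omega^2}
  J_{|\nu|}(\omega r_1)J_{|\nu|}(\omega r_2)\,\omega\,d\omega\\
  =\frac{e^{-(r_1^2+r_2^2)/4T}}{4\pi T}\cdot
  \frac{2\pi}{\alpha}\sum_\nu I_{|\nu|}(\beta)\,e^{i\nu\theta},
  \qquad\beta=\frac{r_1r_2}{2T}.
\end{multline*}
We claim that, for $\theta\notin Z$,
\begin{equation}\label{eq:sum}
  \frac{2\pi}{\alpha}\sum_\nu I_{|\nu|}(\beta)\,e^{i\nu\theta}
  =\sum_{|\theta+j\alpha|<\pi}e^{\beta\cos(\theta+j\alpha)}
  +\int_\RR e^{-\beta\cosh\sigma}S_\alpha(\theta+i\sigma)\,d\sigma .
\end{equation}
Expanding the cotangents in \eqref{eq:S} in geometric series gives
\begin{equation}\label{eq:Fourier}
  S_\alpha(\theta+i\sigma)
  =-\frac2\alpha\sum_{\nu:\ \nu\sigma>0}\sin(\pi|\nu|)\,e^{-\nu\sigma}e^{i\nu\theta},
  \qquad\sigma\ne0 .
\end{equation}
In particular, $S_\alpha$ and its derivatives are bounded for $|\sigma|\ge1$.
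Simple poles are locally integrable in $(\theta,\sigma)$, so we may use Fubini's
theorem to integrate the right side of \eqref{eq:sum} against $e^{-i\nu\theta}$
over a period. The result is
\[
  \int_{-\pi}^{\pi}e^{\beta\cos\varphi}\cos(\nu\varphi)\,d\varphi
  -2\sin(\pi|\nu|)\int_0^\infty e^{-\beta\cosh\sigma-|\nu|\sigma}\,d\sigma ,
\]
which is Schl\"afli's integral for $2\pi I_{|\nu|}(\beta)$ \cite[\S6.22]{Wat}.
The two sides of \eqref{eq:sum} thus have the same Fourier coefficients. Both
are continuous off $Z$, so the claim follows.

This proves the analogue of \eqref{eq:Som} for the heat kernel, with
$(4\pi T)^{-1}e^{-\rho^2/4T}$ in place of $k(t,\rho)$. The subordination formula
\[
  e^{-p\sqrt\Delta}=\frac{p}{2\sqrt\pi}\int_0^\infty
  T^{-3/2}e^{-p^2/4T}e^{-T\Delta}\,dT,\qquad p>0,
\]
holds on the cone and on the plane, and gives \eqref{eq:Som} for $t=-ip$. Both
sides of \eqref{eq:Som} are holomorphic in $\Im t<0$, which completes the proof.
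\end{proof}

\subsection{Diffracted waves}
When the integrand has no pole, an integral like the one in \eqref{eq:Som} is
conormal to the diffracted front.

\begin{lemma}\label{lem:sp}
Let $\mu\in\{0,1\}$ and let $\Omega$ be an open set of pairs $q$. Suppose that
$b\in C^\infty(\Omega\times\RR)$, and that $b$ and all its $q$-derivatives are
$O(D^\mu)$, locally uniformly in $q$. Then the integral
$\int_\RR(\partial_\rho^\mu k)(t,D)\,b(q,\sigma)\,d\sigma$ has a distributional
boundary value on $(0,\infty)\times\Omega$. On each relatively compact open
subset, this boundary value is, modulo a smooth function,
\[
  \int_0^\infty e^{i\omega(\ell-t)}c(q,\omega)\,d\omega,\qquad
  c\sim\frac{(i\omega)^\mu\,b(q,0)}{2\pi(r_1r_2)^{1/2}}+\cdots,
\]
where $c$ is a classical symbol of order $\mu$. In particular it is smooth
where $t\ne\ell$.
\end{lemma}

\begin{proof}
On the given subset, $D$ is comparable to $e^{|\sigma|/2}$ and its
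$q$-derivatives are $O(D)$. Choose $\psi\in C_c^\infty(\RR)$ such that
$D\ge2\Re t$ wherever $\psi(\sigma)\ne1$. At such points, by \eqref{eq:k}, the
integrand and each of its $(t,q)$-derivatives are $O(D^{-3})$, uniformly for
$-1\le\Im t\le0$. So the part of the integral cut off by $1-\psi$ is smooth up
to real $t$.

In the remaining part we pass to the boundary value and insert \eqref{eq:h},
differentiated $\mu$ times in $\rho$. This gives the stated form, with
\[
  c(q,\omega)=\int_\RR e^{i\omega(D-\ell)}
  \big[(i\omega+\partial_\rho)^\mu h\big](D,\omega)\,b(q,\sigma)\,\psi(\sigma)\,d\sigma .
\]
Since $\partial_\sigma D=r_1r_2\sinh\sigma/D$, the only critical point is
$\sigma=0$. There $D=\ell$ and $\partial_\sigma^2D=r_1r_2/\ell>0$, and we may
assume that $\psi=1$ nearby. By stationary phase with parameters
\cite[\S7.7]{Hor}, $c$ is a classical symbol of order $\mu$ with leading term
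\[
  e^{i\pi/4}\Big(\frac{2\pi\ell}{\omega r_1r_2}\Big)^{1/2}\cdot
  (i\omega)^\mu(2\pi)^{-3/2}e^{-i\pi/4}\Big(\frac\omega\ell\Big)^{1/2}b(q,0)
  =\frac{(i\omega)^\mu\,b(q,0)}{2\pi(r_1r_2)^{1/2}}. \qedhere
\]
\end{proof}

For $\theta\notin Z$, the lemma applies to \eqref{eq:Som} with $\mu=0$ and
$b=S_\alpha(\theta+i\sigma)$, and gives Keller's diffraction coefficient. At
$\theta=\epsilon\pi$ it does not apply, because the pole meets the critical
point.

\section{The structure of the kernel near a geometric diffraction}
\label{sec:structure}

We work in the patch \eqref{eq:patch}, where $x_1>0>x_2$. The translation
$q\mapsto q(s)$ is the flow of $X=\epsilon(\partial_{y_1}+\partial_{y_2})$.
Since $R_0$ is the Euclidean distance from $(x_1,y_1)$ to $(x_2,y_2)$, we have
$XR_0=0$. Moreover,
\begin{equation}\label{eq:X}
\begin{gathered}
  X\ell=\epsilon(\sin\theta_1+\sin\theta_2),\qquad
  X^2\ell=\frac{x_1^2}{r_1^3}+\frac{x_2^2}{r_2^3}>0,\\
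  X(\epsilon\theta)=\frac{x_1}{r_1^2}-\frac{x_2}{r_2^2}>0 .
\end{gathered}
\end{equation}
Writing $\sin\theta_2=-\sin(\theta_2+\epsilon\pi)$, we see that $X\ell$ has the
sign of $\epsilon\theta-\pi$. Thus the flow carries $q^*$ into the
\emph{shadow} $\{\epsilon\theta>\pi\}$, where it strictly increases $\ell$.

Until Section~\ref{sec:exceptional}, assume that $2\pi/\alpha$ is not an
integer. Let $\Theta$ be an open interval with $\Theta\cap Z=\{\epsilon\pi\}$,
and let $\Omega$ be the part of the patch where $\theta\in\Theta$. For $j\ne0$
we have $|\theta+j\alpha|\ne\pi$ on $\Omega$, so the same terms with $j\ne0$
occur in \eqref{eq:Som} throughout $\Omega$. Let $u$ be $U_\alpha$ minus these
terms. They have $R_j<\ell$, so $u\equiv U_\alpha$ near $(t^*,q^*)$. For
$\Im t<0$ the function $u$ is smooth on all of $\Omega$, and for
$\theta\ne\epsilon\pi$ it is given by
\begin{equation}\label{eq:u}
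  u=\mathbf 1_{\{\epsilon\theta<\pi\}}\,k(t,R_0)
  +\int_\RR k(t,D)\,S_\alpha(z)\,d\sigma,\qquad z=\theta+i\sigma .
\end{equation}

\subsection{The differentiated kernel}

\begin{proposition}\label{prop:key}
On each relatively compact open subset of $(0,\infty)\times\Omega$,
\[
  Xu\equiv\int_0^\infty e^{i\omega(\ell-t)}c(q,\omega)\,d\omega,\qquad
  c\sim\frac{i\omega\,S_\alpha(\theta)\,X\ell}{2\pi(r_1r_2)^{1/2}}+\cdots,
\]
where $c$ is a classical symbol of order $1$, smooth across
$\theta=\epsilon\pi$.
\end{proposition}

\begin{proof}
Let $\Im t<0$ and $\theta\ne\epsilon\pi$. The first term of \eqref{eq:u} is
annihilated by $X$. To differentiate the second, introduce the complex vector
field
\[
  L=X+i(X\theta)\,\partial_\sigma,\qquad\text{for which}\qquad Lz=0,\quad LR_0=0 .
\]
The integrand and its derivatives decay exponentially in $\sigma$, and $X\theta$
does not depend on $\sigma$. We may therefore replace $X$ by $L$ under the
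integral sign, obtaining
\begin{equation}\label{eq:Xu}
  Xu=\int_\RR(\partial_\rho k)(t,D)\,b(q,\sigma)\,d\sigma,
  \qquad b=S_\alpha(z)\,LD .
\end{equation}
By \eqref{eq:trig},
\begin{equation}\label{eq:factor}
  D^2=R_0^2+4r_1r_2\cos\frac z2\,\cos\frac{\bar z}2 .
\end{equation}
Applying $L$, which annihilates $R_0$ and $z$, we find
\[
  b=\frac2D\,\Big[S_\alpha(z)\cos\frac z2\Big]\,
  L\Big(r_1r_2\cos\frac{\bar z}2\Big).
\]
The only pole of $S_\alpha$ in $\Theta+i\RR$ is the simple pole at
$z=\epsilon\pi$, where $\cos(z/2)$ vanishes. Hence $b$ is smooth on
$\Omega\times\RR$. Its $q$-derivatives of all orders are $O(D)$, because this is
true of $LD$ and the derivatives of $S_\alpha$ are bounded for $|\sigma|\ge1$.

Both sides of \eqref{eq:Xu} are now continuous on $\Omega$, so the identity also
holds at $\theta=\epsilon\pi$. Since $\partial_\sigma D=0$ at $\sigma=0$, we
have $b(q,0)=S_\alpha(\theta)X\ell$. The proposition follows from
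Lemma~\ref{lem:sp} with $\mu=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Choose $s_0>0$ such that $q^*(s)\in\Omega$ for $0\le s\le s_0$, and let
$\chi\in C_c^\infty((-s_0,s_0))$ equal $1$ near $0$. For $q$ near $q^*$,
integrating $\partial_s[\chi(s)u(t,q(s))]$ gives the identity of distributions
\begin{equation}\label{eq:FTC}
  u(t,q)=-\int_0^\infty\chi(s)\,(Xu)(t,q(s))\,ds
         -\int_0^\infty\chi'(s)\,u(t,q(s))\,ds .
\end{equation}
In the last integral, $s$ lies in a compact subset of $(0,s_0)$. For $(t,q)$
close to $(t^*,q^*)$, the pair $q(s)$ is then in the shadow and $\ell(q(s))>t$.
By \eqref{eq:u} and Lemma~\ref{lem:sp} with $\mu=0$, $u$ is smooth at such
points, so the last integral is smooth.

Insert Proposition~\ref{prop:key} in the first integral. This gives
\eqref{eq:main}, up to a smooth error $E(t,q)$, with
\[
  a=-(2\pi)^2\chi(s)\,c(q(s),\omega).
\]
Statements (1) and (2) are immediate, and (3) follows from the formula for
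$X\ell$ in \eqref{eq:X}. To absorb the error, add
$(2\pi)^2e^{-i\phi_\epsilon}E(t,q)\,\psi(s,\omega)$ to $a$, where
$\psi\in C_c^\infty((0,s_0)\times(0,\infty))$ has integral $1$. This term has
order $-\infty$ and does not change the expansion. The theorem is proved when
$2\pi/\alpha$ is not an integer.

\subsection{The angles $2\pi/N$}\label{sec:exceptional}
If $\alpha=2\pi/N$, then $S_\alpha=0$ and \eqref{eq:Som} reads
$U_\alpha=\sum_{j=0}^{N-1}k(t,R_j)$. Hence $U_\alpha\equiv k(t,R_0)$ near
$(t^*,q^*)$.

Replacing $\theta_2$ by $\theta_2+2\epsilon\pi$ preserves the Cartesian
coordinates and exchanges the patches \eqref{eq:patch} for $\epsilon$ and
$-\epsilon$. It also reverses the sign of $S_{4\pi}(z)=-1/(4\pi\cos(z/2))$. Add
the formulae \eqref{eq:Som} for $U_{4\pi}$ on these two patches. The integrals
cancel and exactly one direct term is present, so the sum is $k(t,R_0)$. This
identity extends to $\theta=\epsilon\pi$ by continuity, and to real $t$ by
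taking boundary values. It proves the last assertion of
Theorem~\ref{thm:main}. \qed

\begin{remark}
Both integrals are needed. The kernel $k(t,R_0)$ is singular at the points of
the shadow where $t=R_0<\ell$, and these accumulate at $(t^*,q^*)$. At such
points $\ell(q(s))\ge\ell(q)>t$ for all $s\ge0$, so a single integral
\eqref{eq:main} is smooth there.
\end{remark}

\section{The propagators as intersecting Lagrangian distributions}\label{sec:MU}

\subsection{The model pair}
We recall the definition of Melrose and Uhlmann \cite{MU}, identifying functions
with half-densities by means of the metric. In $T^*\RR^n\setminus0$, with
coordinates $(w,\xi)$, the model pair is
\[
  \tilde\Lambda_0=\{(0,\xi)\},\qquad
  \tilde\Lambda_1=\{(se_1,\xi):s\ge0,\ \xi_1=0\}.
\]
The model distributions of order $m$ are, modulo smooth functions,
\begin{equation}\label{eq:model}
  \int_0^\infty\!\!\int_{\RR^n}e^{i(w\cdot\xi-s\xi_1)}A(w,s,\xi)\,d\xi\,ds,
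\end{equation}
where $A$ is a symbol of order $m+\frac12-\frac n4$, compactly supported in
$(w,s)$. For a general pair, $I^m(\Lambda_0,\Lambda_1)$ consists of the locally
finite sums of terms of three kinds: elements of $I^{m-1/2}(\Lambda_0)$,
elements of $I^m(\Lambda_1\setminus\partial\Lambda_1)$, and images of
\eqref{eq:model} under Fourier integral operators of order $0$ whose canonical
transformations carry the model pair locally to $(\Lambda_0,\Lambda_1)$.
Membership is a local property.

The first integral in \eqref{eq:FTC} is a convolution. This allows us to check
the definition directly.

\begin{lemma}\label{lem:MU}
Let $f$ be a real function and $X$ a real vector field on an $n$-manifold.
Suppose that $f=Xf=0$, $df\ne0$ and $X^2f>0$ at a point $o$. Let
$\Lambda_0=\{(w,\omega\,df(w)):f(w)=0,\ \omega>0\}$, and let $\Lambda_1$ be the
forward flowout of $\Lambda_0\cap\{Xf=0\}$ under the cotangent lift of $-X$. Let
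$v=\int_0^\infty e^{i\omega f}c\,d\omega$, with $c$ a symbol of order $\mu$. If
$\chi\in C_c^\infty(\RR)$ is supported close to $0$, then near $o$
\[
  \int_0^\infty\chi(s)\,(\exp sX)^*v\,ds\in I^{\mu-n/4}(\Lambda_0,\Lambda_1).
\]
\end{lemma}

\begin{proof}
Choose coordinates $w$ centred at $o$ with $X=-\partial_{w_1}$ and $df(0)=dw_n$.
Replacing the coordinate $w_n$ by $w_n-M(w_2^2+\dots+w_{n-1}^2)$ preserves both
properties. As $\partial_{w_1}^2f(0)>0$, for large $M$ it makes the Hessian of
$f$ in $(w_1,\dots,w_{n-1})$ positive definite at $0$. The Gauss map of
$\{f=0\}$ is then a local diffeomorphism. So near $o$ we have
$\Lambda_0=\{(g(\xi),\xi)\}$, where $g$ is smooth and homogeneous of degree $0$
in a conic neighbourhood of $dw_n$.

Cut $v$ off to a small neighbourhood of $0$, and let $F$ be convolution with
$v$. Its kernel has phase $\omega f(w-w')$, so $F$ is a Fourier integral
operator of order $\kappa=\mu+\frac12-\frac n2$, associated with the canonical
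transformation
\[
  (w',\xi)\longmapsto(w'+g(\xi),\xi).
\]
This transformation carries $(\tilde\Lambda_0,\tilde\Lambda_1)$ locally to
$(\Lambda_0,\Lambda_1)$. Our integral is
$\int_0^\infty\chi(s)v(w-se_1)\,ds$, which is $F$ applied to \eqref{eq:model}
with $A=(2\pi)^{-n}\chi(s)$. Compose $F$ with the Fourier multiplier
$\langle\xi\rangle^{-\kappa}$ and multiply $A$ by $\langle\xi\rangle^{\kappa}$.
The operator now has order $0$, and the model distribution has order
$\kappa-\frac12+\frac n4=\mu-\frac n4$. Cutting $A$ off at large $w$ changes the
result only by a smooth function.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:MU}}
Let $n=5$ if $t$ is a variable and $n=4$ if it is fixed, so that $m=1-n/4$. Our
formulae can be restricted to fixed $t>0$: their phases have nonzero
$q$-differentials on the fronts, so all terms are continuous in $t$ as
distributions in $q$. By Section~\ref{sec:exceptional}, we may assume that
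$2\pi/\alpha$ is not an integer.

By \eqref{eq:h}, a direct term $k(t,R_j)$ with $|\theta+j\alpha|<\pi$ is
Lagrangian of order $m$ on the interior of $\Lambda^\geom_+$. Where
$\theta\notin Z$, the integral in \eqref{eq:Som} lies in
$I^{m-1/2}(\Lambda^\diff_+)$ by Lemma~\ref{lem:sp}. It remains to consider $u$
near a point $(t,q^*)$ with $\theta=\epsilon\pi$. If $t\ne t^*$, both integrals
in \eqref{eq:FTC} are smooth near this point once $s_0$ is small.

If $t=t^*$, we apply Lemma~\ref{lem:MU} to the first integral in \eqref{eq:FTC},
with $f=\ell-t$ and $\mu=1$. The hypotheses hold by \eqref{eq:X} and
Proposition~\ref{prop:key}, and $\Lambda_0=\Lambda^\diff_+$. The equation $Xf=0$
means $\theta=\epsilon\pi$. There $\ell$ and $R_0$ agree to first order, by
\eqref{eq:factor} at $\sigma=0$. So $\Lambda_0\cap\{Xf=0\}$ is the boundary of
the sheet of $\Lambda^\geom_+$ over $\{t=R_0,\ \epsilon\theta\le\pi\}$. The flow
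of $-X$ preserves $R_0-t$, and $-X(\epsilon\theta)<0$. Hence $\Lambda_1$ is
locally this sheet, which proves the assertion about $e^{-it\sqrt\Delta}$.

For the sine propagator, integrate \eqref{eq:Som} in time from $-i$ to $t$. We
obtain the same formula for the kernel of
$V(t)=i\Delta^{-1/2}(e^{-it\sqrt\Delta}-e^{-\sqrt\Delta})$, with $k$ replaced by
\[
  \frac{i}{2\pi}\int_0^\infty(e^{-it\omega}-e^{-\omega})J_0(\omega\rho)\,d\omega
  =\frac{i}{2\pi}\Big[(\rho^2-t^2)^{-1/2}-(\rho^2+1)^{-1/2}\Big].
\]
This function obeys the same bounds as $k$ for large $\rho$, and satisfies
\eqref{eq:h} with $ih/\omega$ in place of $h$. All the preceding arguments
therefore apply, with the order of each symbol lowered by one. They place the
kernel of $V(t)$ in $I^{m-1}(\Lambda^\diff_+,\Lambda^\geom_+)$. Its complex
conjugate lies in the corresponding class for the opposite halves of the
Lagrangians, and its real part is the kernel of
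$\sin(t\sqrt\Delta)/\sqrt\Delta$. \qed

\end{document}
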